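\documentclass[11pt]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\iv}[1]{[\![#1]\!]}
\newcommand{\Kb}{\overline{K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\title{A Short Construction of the ``2221'' Planar Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

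\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with every computation done by hand, of Han's theorem on the ``2221'' subfactor planar algebra and its two generators in the graph planar algebra. We write down a biunitary connection on the graph and show that its second Jones--Wenzl summand absorbs a symmetry of order three. This one isomorphism forces the principal graph. The rotational eigenvalues of the generators are then those of a rephased $3\times3$ Fourier matrix, and the quadratic relations follow from a dimension count and a symmetry argument. No moments and no evaluation algorithm are needed.
\end{abstract}

\chapter{Introduction}

The subject of this paper is the subfactor planar algebra of index $\delta^2=\frac{5+\sqrt{21}}{2}$ whose principal graph is the spoke graph ``2221'':
\[
H=\begin{tikzpicture}[baseline=-.5ex,scale=.9]
\draw (0,0)--(2,0)--(3,.6)--(4,.6);
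\draw (2,0)--(3,-.6)--(4,-.6);
\draw (2,0)--(3.2,0);
\foreach \p in {(0,0),(1,0),(2,0),(3,.6),(4,.6),(3,-.6),(4,-.6),(3.2,0)} \fill \p circle (2pt);
\node[above] at (0,0) {$z_0$}; \node[above] at (1,0) {$b_0$}; \node[above] at (2,0) {$c$};
\node[above] at (3,.6) {$b_1$}; \node[above] at (4,.6) {$z_1$};
\node[below] at (3,-.6) {$b_2$}; \node[below] at (4,-.6) {$z_2$};
\node[right] at (3.2,0) {$d$};
\end{tikzpicture}
\]
Subfactors with this graph were found by Xu from a conformal inclusion (see Ostrik's appendix to \cite{CMS}) and by Izumi from endomorphisms of a Cuntz algebra \cite{Iz}. Han \cite{Han} later built the planar algebra inside the graph planar algebra of $H$, with two generators and quadratic relations. He solves for the generators, computes their moments, derives jellyfish relations, evaluates closed diagrams, and classifies the minimal projections. Morrison and Penneys \cite{MPen} automated that route, with the moments and relations computed by machine. Hill \cite{Hill} has recently given a computer-assisted presentation of the tensor category attached to the conformal inclusion.

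Our main result, Theorem \ref{main}, is Han's main theorem \cite[Theorem 4.0.7]{Han} in full. The only numerical input to our proof is Lemma \ref{ids}, which evaluates four sums of three terms each. We assume none of the earlier constructions, and we use neither the embedding theorem \cite{JP} nor any classification result.

The strategy is the one Asaeda and Haagerup \cite{AH} introduced for their two subfactors: multiply Ocneanu's connections \cite{Oc}, twist by a graph automorphism, and deduce the principal graph from one isomorphism. The function $u$ from which we build our connection is, up to normalization, Izumi's solution for $\Z/3$ of the equations in \cite{Iz}. In particular Lemma \ref{ids}(d) is his cubic equation; see \cite{HLLPR,RW} for recent work on such equations. That the flat elements of a connection form a subfactor planar algebra is well known (see \cite{MPet}), and the idea of reading rotational eigenvalues from a connection comes from \cite{IJMS}. Our contribution is a choice of bases in which the required isomorphism is visible at once (Lemma \ref{table}), together with the short passage from there to the generators and their relations.

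Chapter 2 sets up connections. Chapter 3 states the theorem and defines our connection, and Chapter 4 proves the key isomorphism. We find the principal graph in Chapter 5, the generators in Chapter 6, and the quadratic relations in Chapter 7.

\chapter{Background on Planar Algebras and Connections}

We follow \cite{J1} for planar algebras. As usual $TL_n$ is the Temperley--Lieb subspace, $e_n$ is a Jones projection, $f^{(n)}$ is a Jones--Wenzl idempotent, and $\epsilon_r$ caps off the boundary points $r$ and $r+1$. The one-click and two-click rotations are $\rho^{1/2}$ and $\rho$. Inner products are linear in the first variable.

\begin{fact}[\cite{GHJ,J1}]\label{basic}
Let $\cP$ be a subfactor planar algebra with $\delta>2$. Then $\dim TL_n$ is the $n$th Catalan number. The traces of the minimal projections form a positive $\delta$-eigenvector on the principal graph. The ideal $\cP_ne_n\cP_n$ is the sum of those matrix blocks of $\cP_{n+1}$ whose vertices have depth less than $n$.
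\end{fact}

\section{The Graph Planar Algebra of $H$}

Subscripts on $z_i$ and $b_i$ lie in $\Z/3$. The vertices $z_i,c$ are even and $b_i,d$ are odd. Put $\kappa=\frac{3+\sqrt{21}}2$, so that
\[
\delta^2=\kappa+1=\kappa^2/3,\qquad \delta^4-5\delta^2+1=0 .
\]
The Perron--Frobenius eigenvector of $H$ is
\[
\lambda(z_i)=1,\qquad\lambda(b_i)=\delta,\qquad\lambda(c)=\kappa,\qquad\lambda(d)=\sqrt3 .
\]

A \emph{bigraded space} $F$ is a family of finite-dimensional Hilbert spaces $F(v,w)$ indexed by pairs of vertices of $H$. Maps preserve the grading, and $(F\otimes G)(v,w)=\bigoplus_m F(v,m)\otimes G(m,w)$. We often write $FG$ for $F\otimes G$. Let $X(v,w)=\C[vw]$ if $v$ and $w$ are adjacent, and $X(v,w)=0$ otherwise. Then $X^{\otimes n}$ has the paths $[v_0v_1\cdots v_n]$ as an orthonormal basis, and $X^{\otimes0}=\one$ is the unit. Define the cup
\[
\cup:\one\to X\otimes X,\qquad \cup[v]=\sum_{w\sim v}\sqrt{\lambda(w)/\lambda(v)}\;[vwv].
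\]
It satisfies the zigzag relations and $\cup^*\cup=\delta$.

\begin{Defn}[\cite{J2}]
The space $PABG(H)_{n,+}$ is the summand of $\End(X^{\otimes n})$ acting on paths that start at an even vertex, and $PABG(H)_{n,-}$ is the summand for odd vertices. A tangle acts by composition and tensor product, with $\cup$ or $\cup^*$ at each critical point.
\end{Defn}

\section{Connections}

\begin{Defn}[\cite{Oc,AH}]
A \emph{connection} is a bigraded space $F$ with a unitary $\sigma_F:X\otimes F\to F\otimes X$ that obeys the following rule. For oriented edges $vw$ and $v'w'$, write the block of $\sigma_F$ from $[vw]\otimes F(w,w')$ to $F(v,v')\otimes[v'w']$ as
\[
(\lambda(v)\lambda(w'))^{-1/2}\,\Gamma_F(vw|v'w'),\qquad \Gamma_F(vw|v'w'):F(w,w')\to F(v,v').
\]
These \emph{cells} must satisfy
\begin{equation}\label{refl}
\Gamma_F(wv|w'v')=\Gamma_F(vw|v'w')^* .
\end{equation}
A \emph{morphism} is a map $f:F\to G$ with $(f\otimes1)\sigma_F=\sigma_G(1\otimes f)$. Equivalently,
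\begin{equation}\label{mor}
f(v,v')\,\Gamma_F(vw|v'w')=\Gamma_G(vw|v'w')\,f(w,w')\quad\text{for all edges }vw,\ v'w'.
\end{equation}
\end{Defn}

The unit $\one$ is a connection, with cells $\Gamma_\one(vw|vw)=\sqrt{\lambda(v)\lambda(w)}$. The product $FG$ carries the unitary $(1\otimes\sigma_G)(\sigma_F\otimes1)$. Its cells are
\begin{equation}\label{prod}
\Gamma_{FG}(vw|v''w'')=\sum_{v'w'}(\lambda(v')\lambda(w'))^{-1/2}\,\Gamma_F(vw|v'w')\otimes\Gamma_G(v'w'|v''w''),
\end{equation}
and they again satisfy \eqref{refl}. Adjoints of morphisms are morphisms, and the range of a morphism is a connection. So connections form a semisimple $C^*$-tensor category. Since $H$ is connected, $\End(\one)=\C$.

\begin{lem}\label{conn}
\begin{enumerate}
\item[(a)] A map satisfying \eqref{mor} whenever $v$ is even is a morphism.
\item[(b)] Let $v$ be any vertex. If $F(v,\cdot)=0$, then $F=0$. A morphism that vanishes on $F(v,\cdot)$ is zero.
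\item[(c)] Let $K$ be a connection with underlying space $X$. The cells $\Gamma_{\Kb}(v'w'|vw)=\overline{\Gamma_K(vw|v'w')}$ define a connection $\Kb$ on $X$, and $\cup$ is a morphism both from $\one$ to $K\Kb$ and from $\one$ to $\Kb K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Restrict to even initial vertices. By unitarity, $(f\otimes1)\sigma_F=\sigma_G(1\otimes f)$ gives $(1\otimes f)\sigma_F^*=\sigma_G^*(f\otimes1)$. By \eqref{refl}, the blocks of this equation are the remaining cases of \eqref{mor}.

(b) If $F(v,\cdot)=0$, then $(X\otimes F)(v,\cdot)\cong(F\otimes X)(v,\cdot)=0$. Hence $F(w,\cdot)=0$ for every neighbor $w$ of $v$, and $F=0$ by connectedness. For a morphism $f$, apply this to the range of $f^*f$.

(c) By \eqref{refl}, each graded component of $\sigma_{\Kb}$ is the transpose of a graded component of $\sigma_K$, so it is unitary. Unitarity of $\sigma_K$ on paths from $w$ to $v'$, together with \eqref{refl}, gives
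\[
\sum_{w'}\Gamma_K(vw|v'w')\overline{\Gamma_K(v''w|v'w')}=\lambda(w)\lambda(v')\iv{v=v''},
\]
where $\iv{\ \cdot\ }$ is $1$ if the enclosed statement holds and $0$ otherwise. By \eqref{prod} it follows that
\[
\Gamma_{K\Kb}(vw|v''w)\cup[w]=\iv{v=v''}\sqrt{\lambda(v)\lambda(w)}\,\cup[v],
\]
which is \eqref{mor}. The claim for $\Kb K$ follows by exchanging $K$ and $\Kb$.
\end{proof}

\begin{notation}
Put $\row(F)=\sum_w\dim F(z_0,w)\cdot w$, a formal sum of vertices. It is additive in $F$. By Lemma \ref{conn}(b), $F$ is simple whenever $\row(F)$ is a single vertex. Multiplying $F$ on the right by $K$ or $\Kb$ replaces each vertex in $\row(F)$ by the sum of its neighbors.
\end{notation}

\begin{prop}\label{flat}
For $K$ as in Lemma \ref{conn}(c), the spaces
\[
\cP_{n,+}=\End(K\Kb K\cdots),\qquad\cP_{n,-}=\End(\Kb K\Kb\cdots)\qquad(n\text{ factors})
\]
form a subfactor planar algebra, which embeds in $PABG(H)$.
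\end{prop}

\begin{proof}
Restrict $\cP_{n,+}$ to paths with an even initial vertex, and $\cP_{n,-}$ to paths with an odd one. These restrictions are injective by Lemma \ref{conn}(b). By Lemma \ref{conn}(c) their images are closed under adjoints and all tangles. Finite dimensionality and positivity are inherited. We have $\cP_{0,\pm}=\End(\one)=\C$. Finally $\row(K)=\row(\Kb)=b_0$, so $\cP_{1,\pm}=\C$, which gives sphericality.
\end{proof}

\chapter{A Connection on ``2221''}

For $3$-boxes $A$ and $B$, the $4$-box $Ae_3B$ is, up to a scalar, $A$ and $B$ joined by two strands. Bend its eight ends downward and attach $f^{(8)}$; call the result $(A,B)$. Let $(A)$ be $A$ with its six ends pointing down and one arc passing over it, again attached to $f^{(8)}$, and with the same outer shading as $(A,B)$. For rotational eigenvectors the positions of the stars affect these diagrams only by nonzero scalars. Write $\check A=\rho^{1/2}(A)$ and $\omega=e^{2\pi\sqrt{-1}/3}$.

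\begin{theorem}\label{main}
There exist $T,Q\in PABG(H)_{3,+}$ that generate a subfactor planar algebra with principal graph $H$ and have the following properties, for all $A,B\in\{T,Q\}$.
\begin{enumerate}
\item[(1)] $A^*=A$.
\item[(2)] $\epsilon_r(A)=0$ for $r=1,\dots,6$.
\item[(3)] $\rho(T)=T$ and $\rho(Q)=\omega Q$.
\item[(4)] $AB$ and $\rho^{-1/2}(\check A\check B)$ lie in $\spn\{TL_3,T,Q\}$.
\item[(5)] $(A,B)\in\spn\{(T),(Q),(T,Q)\}$.
\item[(6)] $(\check A,\check B)\in\spn\{(\check T),(\check Q),(\check T,\check Q)\}$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the paper. We start with the numbers. Let $\zeta$ be a primitive cube root of unity, to be fixed in Chapter 6. Let $\mu$ be either solution of
\[
\mu+\bar\mu=1,\qquad\mu\bar\mu=\delta^2 ,
\]
and note that $\mu$ is not real. Define a function on $\Z/3$ by
\[
u(0)=-1,\qquad u(1)=\zeta\mu,\qquad u(2)=\zeta\bar\mu .
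\]

\begin{lem}\label{ids}
For $j,k\in\Z/3$, with sums over $m\in\Z/3$,
\begin{enumerate}
\item[(a)] $\sum u(m)\overline{u(m+k)}=\kappa^2\iv{k=0}-\kappa$,
\item[(b)] $\sum u(m)u(m+k)=\delta^2(1-\zeta^2)\zeta^{-k^2}+\kappa\zeta$,
\item[(c)] $\sum \zeta^{km}u(m)=(1-\zeta)\zeta^{k^2}u(k)$,
\item[(d)] $\sum u(m+j)u(m+k)\overline{u(m)}=\kappa\zeta^{-jk}u(j)u(k)+\delta^2(\zeta-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Exchanging $\mu$ and $\bar\mu$ replaces $u(m)$ by $u(-m)$, and (d) is symmetric in $j,k$. So it suffices to take $k=0,1$ in (a)--(c), and $(j,k)=(j,0),(1,1),(1,2)$ in (d). We use
\[
\mu^2=\mu-\delta^2,\qquad \mu^2+\bar\mu^2=1-2\delta^2,\qquad \bar\mu^3=-\kappa\bar\mu-\delta^2 .
\]
The left sides of (a)--(c) are as follows, and they agree with the right sides.
\[
\begin{array}{c|c|c}
 & k=0 & k=1\\ \hline
\text{(a)} & 1+2\delta^2 & \bar\mu+\mu^2=1-\delta^2\\
\text{(b)} & -\zeta-2\delta^2\zeta^2 & -\zeta+\delta^2\zeta^2\\
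\text{(c)} & \zeta-1 & (\zeta^2-1)\mu
\end{array}
\]
For (d) with $k=0$, substitute $|u(m)|^2=\delta^2-\kappa\iv{m=0}$ to obtain $\delta^2(\zeta-1)-\kappa u(j)$, as required. For $(1,1)$ the left side is $\delta^2\zeta^2+\zeta\bar\mu^3$, and left minus right is
\[
\zeta(\bar\mu^3-\kappa\mu^2-2\delta^2)=\zeta(\delta^4-5\delta^2+1)=0 .
\]
For $(1,2)$ the left side is $-\delta^2\zeta^2+2\delta^2-1$, and left minus right is $-(\delta^4-5\delta^2+1)=0$.
\end{proof}

Index the rows and columns of the following matrix by $b_0,b_1,b_2,d$:
\[
U=\begin{pmatrix}
u(0)&u(1)&u(2)&\sqrt\kappa\\
u(2)&u(0)&u(1)&\sqrt\kappa\\
u(1)&u(2)&u(0)&\sqrt\kappa\\
\sqrt\kappa&\sqrt\kappa&\sqrt\kappa&1-\bar\zeta
\end{pmatrix}.
\]
Thus $U_{b_ib_j}=u(j-i)$. Lemma \ref{ids}(a), the equality $\sum u(m)=\zeta-1$, and $3\kappa+3=\kappa^2$ give $UU^*=\kappa^2$.

From now on $x,x',x''$ denote even vertices and $y,y'$ odd ones. We define a function $\theta$ on the $25$ loops $(x,y,x',y')$ of length four by
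\[
\theta(c,y,c,y')=U_{yy'},\qquad
\theta(z_i,b_i,c,b_i)=\theta(c,b_i,z_i,b_i)=\sqrt\kappa,\qquad
\theta(z_i,b_i,z_i,b_i)=1 .
\]

\begin{prop}\label{K}
The cells $\Gamma_K(xy|y'x')=\theta(x,y,x',y')$, extended by \eqref{refl}, define a connection $K$ on $X$. The connection $\Kb$ is obtained from $K$ by exchanging $\mu$ and $\bar\mu$.
\end{prop}

\begin{proof}
On paths from $c$ to $c$, the map $\sigma_K$ is the transpose of the unitary $U/\kappa$. On paths from $b_i$ to $b_i$ it is the unitary
\[
\frac1\delta\begin{pmatrix}1&\sqrt\kappa\\ \sqrt\kappa&-1\end{pmatrix}.
\]
Every other nonzero component is a $1\times1$ matrix. Its entry has modulus one, because $|u(1)|=|u(2)|=\lambda(b_i)$, $\kappa=\lambda(b_i)\lambda(d)=\lambda(z_i)\lambda(c)$, $|1-\bar\zeta|=\lambda(d)$ and $\lambda(z_i)=1$. Finally $\Gamma_{\Kb}(xy|y'x')=\theta(x',y',x,y)$, so passing to $\Kb$ transposes $U$.
\end{proof}

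Let $\cP$ be the planar algebra of Proposition \ref{flat} for this $K$. Nothing below depends on the choice of $\mu$. \emph{So, by Proposition \ref{K}, everything we prove about $\cP$ also holds with the shading reversed.}

\chapter{A Symmetry of Order Three}

Let $\alpha$ be the automorphism of $H$ that adds $1$ to all subscripts. It defines an invertible connection, also written $\alpha$, with $\alpha(v,\alpha v)=\C$ and the same cell values as $\one$. We have $\alpha^3=\one$, and for any connection $F$,
\[
(\alpha F)(v,w)=F(\alpha v,w),\qquad \Gamma_{\alpha F}(vw|v'w')=\Gamma_F(\alpha v\,\alpha w|v'w').
\]
Let $Y$ be the orthogonal complement of the cup in $K\Kb$, so that $K\Kb=\one\oplus Y$. The aim of this chapter is the following.

\begin{theorem}\label{key}
$\alpha Y\cong Y$.
\end{theorem}

We first choose bases. The spaces $Y(z_i,z_j)$ and $Y(d,d)$ are zero. The spaces $Y(z_i,c)$ and $Y(c,z_j)$ are spanned by $[z_ib_ic]$ and $[cb_jz_j]$. The nonzero spaces $Y(y,y')$ are spanned by
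\[
\eta_{ij}=\frac{[b_icb_j]}{u(j-i)}\ \ (i\ne j),\qquad
\eta_{jj}=\frac{\sqrt\kappa\,[b_jz_jb_j]-[b_jcb_j]}{\delta^2},\qquad
\eta_{id}=\frac{[b_icd]}{\sqrt\kappa},\qquad
\eta_{dj}=\frac{[dcb_j]}{\sqrt\kappa}.
\]
There remains the three-dimensional space $V=Y(c,c)$. Put $g_k=\Gamma_Y(cd|cb_k)\eta_{dk}\in V$ for $k\in\Z/3$. For $a\in(K\Kb)(c,c)$, define coordinates
\[
\hat a(k)=\kappa\delta\,\ip{a,g_k}.
\]

\begin{lem}\label{table}
The map $a\mapsto\hat a$ is a multiple of a unitary $V\to\C^3$. The nonzero cells of $Y$ with even initial vertex act on the vector $\eta\in Y(y,y')$ as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\eta & \sqrt\delta\,\Gamma_Y(cy|z_jb_j)\eta & \sqrt\delta\,\Gamma_Y(z_ib_i|cy')\eta & k\text{th coordinate of }\Gamma_Y(cy|cy')\eta\\ \hline
\eta_{ij} & [cb_jz_j] & \zeta^{(i-j)^2}[z_ib_ic] & \kappa\,\zeta^{(i-j)(j-k)}u(j-k)\\
\eta_{id} & & [z_ib_ic] & \delta^2(1-\zeta^2)\,\zeta^{-(i-k)^2}\\
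\eta_{dj} & [cb_jz_j] & & \kappa^2\iv{j=k}
\end{array}
\]
\end{lem}

\begin{proof}
By \eqref{prod},
\begin{equation}\label{KK}
\Gamma_{K\Kb}(xy|x'y')[yx''y']=\sum_{m}\frac{\theta(x,y,x'',m)\,\overline{\theta(x',y',x'',m)}}{\sqrt{\lambda(m)\lambda(x'')}}\;[xmx'],
\end{equation}
where $m$ runs over the common neighbors of $x,x',x''$.

\emph{First column.} Only $m=b_j$ occurs. After multiplication by $\sqrt\delta$, the image of $[ycb_j]$ has coefficient $U_{yb_j}$, and that of $[b_jz_jb_j]$ has coefficient $\sqrt\kappa$. Since $\kappa+1=\delta^2$, each $\eta$ gives coefficient $1$.

\emph{Second column.} The corresponding coefficients are $\overline{U_{y'b_i}}$ for $[b_icy']$ and $\sqrt\kappa$ for $[b_iz_ib_i]$. For $i\neq j$ we have $\overline{u(i-j)}/u(j-i)=\bar\zeta/\zeta=\zeta=\zeta^{(i-j)^2}$.

\emph{Third column.} Write $a=\sum_m h(m)(\kappa\lambda(m))^{-1/2}[cmc]$. By \eqref{KK}, the image of $[ycy']$ has $h(m)=U_{ym}\overline{U_{y'm}}$, and the image of $[b_jz_jb_j]$ has $h(m)=\kappa^{3/2}\iv{m=b_j}$. This applies in particular to $g_k$, and so
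\begin{equation}\label{coord}
\hat a(k)=\sum_{m\in\Z/3}h(b_m)\,u(m-k)+\frac{\kappa(1-\zeta)}{3}\,h(d).
\end{equation}
We now apply parts (a), (b) and (d) of Lemma \ref{ids}, in that order:
\begin{align*}
\eta_{dj}&\mapsto\sum\overline{u(m-j)}u(m-k)+\kappa=\kappa^2\iv{j=k},\\
\eta_{id}&\mapsto\sum u(m-i)u(m-k)-\kappa\zeta=\delta^2(1-\zeta^2)\zeta^{-(i-k)^2},\\
[b_icb_j]&\mapsto\sum u(m-i)u(m-k)\overline{u(m-j)}+\delta^2(1-\zeta)=\kappa\zeta^{(i-j)(j-k)}u(j-i)u(j-k).
\end{align*}
The last line gives the entry for $\eta_{ij}$ when $i\ne j$. Since $[b_jz_jb_j]\mapsto\kappa^{3/2}u(j-k)$, it also gives
\[
\eta_{jj}\mapsto\delta^{-2}(\kappa^2+\kappa)u(j-k)=\kappa u(j-k).
\]
The first line shows that $g_0,g_1,g_2$ are orthogonal and have the same nonzero length. This proves the opening claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Define an invertible map $Y\to\alpha Y$ by
\begin{gather*}
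\eta_{ij}\mapsto\zeta^{-j}\eta_{i+1,j},\qquad
\eta_{dj}\mapsto\zeta^{-j}\eta_{dj},\qquad
[cb_jz_j]\mapsto\zeta^{-j}[cb_jz_j],\\
\eta_{id}\mapsto\zeta^{1-i}\eta_{i+1,d},\qquad
[z_ib_ic]\mapsto\zeta^{1-i}[z_{i+1}b_{i+1}c],
\end{gather*}
and on $V$ by multiplying the $k$th coordinate by $\zeta^{-k}$. By Lemma \ref{conn}(a), it suffices to check \eqref{mor} on the seven entries of the table. Four of these are immediate. For the other three, the equation is one of the following congruences modulo $3$:
\begin{align*}
(1-i)+(i-j)^2&\equiv-j+(i+1-j)^2,\\
-k+(i-j)(j-k)&\equiv-j+(i+1-j)(j-k),\\
-k-(i-k)^2&\equiv(1-i)-(i+1-k)^2.
\end{align*}
Each holds on expanding.
\end{proof}

\chapter{The Planar Algebra $\cP$ is ``2221''}

\begin{theorem}\label{graph}
The principal graph of $\cP$ is $H$, and so is the dual principal graph.
\end{theorem}

\begin{proof}
The connections $\alpha^i$, $\alpha^iK$ and $Y$ have rows $z_i$, $b_i$ and $c$. So they are simple and pairwise non-isomorphic. Theorem \ref{key} gives
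\[
\alpha^iK\cdot\Kb\cong\alpha^i\oplus Y .
\]
By Lemma \ref{conn}(c) we have Frobenius reciprocity, so $\Hom(\alpha^iK,YK)\cong\Hom(\alpha^iK\Kb,Y)\neq0$. As $\row(YK)=b_0+b_1+b_2+d$, it follows that
\[
Y\cdot K\cong K\oplus\alpha K\oplus\alpha^2K\oplus S,\qquad\row(S)=d .
\]
Thus $S$ is simple. Since $\row(S\Kb)=c$, the connection $S\Kb$ is also simple. It contains $Y$ by reciprocity, so $S\cdot\Kb\cong Y$. We have now decomposed the product of each of $\alpha^i,\alpha^iK,Y,S$ with the next strand, and the resulting graph is $H$. Reversing the shading gives the dual graph.
\end{proof}

Counting loops at $z_0$ gives $\dim\cP_{n,\pm}=1,1,2,7,31$ for $n=0,\dots,4$. Let $p_1,p_2,p_d\in\cP_{3,+}$ be the central minimal projections onto $\alpha K,\alpha^2K,S$. Let $m_1,m_2\in\cP_{4,+}$ be those onto $\alpha,\alpha^2$.

\begin{lem}\label{proj}
\begin{enumerate}
\item[(a)] $p_1+p_2+p_d=f^{(3)}$, and the classes of $p_d$ and $p_1-p_2$ span $\cP_{3,+}/TL_3$.
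\item[(b)] $p_d\otimes1=\delta^2\,p_de_3p_d$, and $p_j\otimes1=\kappa\,p_je_3p_j+m_j$ for $j=1,2$.
\item[(c)] $\rho^2(m_1)=m_2$.
\item[(d)] $\cP_{4,+}$ is spanned by $\cP_{3,+}\otimes1$ and $\cP_{3,+}e_3\cP_{3,+}$, and $\cP_{3,+}$ generates $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\cP_{3,+}=M_2(\C)\oplus\C p_1\oplus\C p_2\oplus\C p_d$ and $TL_3=M_2(\C)\oplus\C f^{(3)}$.

(b) Let $p$ be one of $p_1,p_2,p_d$. Its partial trace is a multiple of $f^{(2)}$, and $\tr f^{(2)}=\kappa$. Hence $(\delta\kappa/\tr p)\,pe_3p$ is the projection onto the summand $Y$ of $p\otimes1$. By Fact \ref{basic}, $\tr p_j=\delta$ and $\tr p_d=\sqrt3$. Now use the decompositions of $\alpha^jK\Kb$ and $S\Kb$ found above.

(c) On $4$-boxes $\rho^2$ is the half-turn. It carries the projection onto an object to the projection onto its dual. The dual of $\alpha$ is $\alpha^2$, which occurs exactly once in $(K\Kb)^2$.

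(d) By Fact \ref{basic}, $\cP_{4,+}=\cP_{3,+}e_3\cP_{3,+}\oplus\C m_1\oplus\C m_2$, and $\cP_{n+1,+}=\cP_{n,+}e_n\cP_{n,+}$ for $n\ge4$. Apply (b), and rotate to obtain the spaces $\cP_{n,-}$.
\end{proof}

\chapter{The Generators $T$ and $Q$}

Let $W\subset\cP_{3,+}$ be the space of elements killed by every $\epsilon_r$. Since $\cP_{2,\pm}=TL_2$, it is the orthogonal complement of $TL_3$. So $\dim W=7-5=2$.

Bend $t\in W$ into a morphism $\tilde t:\one\to(K\Kb)^3$. Because $t$ is uncappable, $\tilde t$ takes values in $Y^3$. Therefore
\[
\tilde t[z_0]=[z_0b_0c]\otimes\xi(t)\otimes[cb_0z_0]\qquad\text{for a vector }\xi(t)\in V .
\]
The map $\xi$ is injective by Lemma \ref{conn}(b). Capping the second and third strands shows that $\xi(t)\perp[cb_0c]$. We identify $V$ with $\C^3$ by the coordinates of Lemma \ref{table}. By \eqref{coord}, the orthogonal projections of $[cb_0c]$ and $[cdc]$ to $V$ are nonzero multiples of
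\[
u^-=(u(0),u(2),u(1))\qquad\text{and}\qquad(1,1,1).
\]
Comparing dimensions, we get $\xi(W)=(u^-)^\perp$.

Let $R\in\{\rho,\rho^{-1}\}$ be the rotation that moves the last two strands of $\tilde t$ to the front.

\begin{lem}\label{rot}
For $t\in W$ we have $\xi(Rt)=\Phi\,\xi(t)$, where $\Phi$ is the unitary matrix
\[
\Phi=\frac{1-\zeta^2}{3}\bigl(\zeta^{kl-k^2}\bigr)_{k,l\in\Z/3}
=\frac{1-\zeta^2}{3}\begin{pmatrix}1&1&1\\ \zeta^2&1&\zeta\\ \zeta^2&\zeta&1\end{pmatrix}.
\]
Moreover $\Phi u^-=u^-$.
\end{lem}

\begin{proof}
Put $v_{ij}=\Gamma_Y(cb_i|cb_j)\eta_{ij}\in V$. Equations \eqref{mor} and \eqref{refl} for the morphism $\tilde t$ give
\[
\sqrt\delta\;\tilde t[b_0]=\Gamma_{Y^3}(z_0b_0|z_0b_0)^*\,\tilde t[z_0].
\]
Expand this cell by \eqref{prod}. Both intermediate even vertices must be $c$, so Lemma \ref{table} yields
\begin{equation}\label{odd}
\ip{\tilde t[b_0],\ \eta_{0i}\otimes\eta_{ij}\otimes\eta_{j0}}=C\,\ip{\xi(t),\ \zeta^{i^2}v_{ij}},
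\end{equation}
with a constant $C\neq0$ independent of $t,i,j$.

A rotation shifts the loops in $\tilde t$ cyclically, and multiplies each coefficient by $\lambda(\text{old base point})/\lambda(\text{new base point})$. When both base points are $b_0$ there is no factor. Hence
\[
\ip{\widetilde{Rt}[b_0],\ \eta_{00}\otimes\eta_{0i}\otimes\eta_{i0}}=\ip{\tilde t[b_0],\ \eta_{0i}\otimes\eta_{i0}\otimes\eta_{00}} .
\]
By \eqref{odd}, this says that
\begin{equation}\label{swap}
\ip{\xi(Rt),v_{0i}}=\ip{\xi(t),\zeta^{i^2}v_{i0}} .
\end{equation}
The table gives $v_{i0}(l)=\kappa\zeta^{-il}u(-l)$. These three vectors form a basis of $V$, since $u$ never vanishes. By Lemma \ref{ids}(c),
\[
\Phi(\zeta^{i^2}v_{i0})(k)=\kappa\,\frac{1-\zeta^2}{3}\,\zeta^{i^2-k^2}\sum_l\zeta^{(k-i)l}u(-l)
=\kappa\,\zeta^{-i(i-k)}u(i-k)=v_{0i}(k).
\]
So \eqref{swap} reads $\ip{\xi(Rt),\Phi v}=\ip{\xi(t),v}$ for all $v\in V$, which is the first claim. The case $i=0$ of the last display is the second claim.
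\end{proof}

\begin{prop}\label{gens}
For a suitable choice of $\zeta$, the space $W$ has a basis of self-adjoint elements $T,Q$ with $\rho(T)=T$ and $\rho(Q)=\omega Q$. Moreover $p_d\equiv aT+bQ$ modulo $TL_3$, with $a\ne0$ and $b\ne0$.
\end{prop}

\begin{proof}
The vector $\chi=(1,\zeta,\zeta)$ satisfies $\Phi\chi=\zeta\chi$. Since $\Phi$ is unitary and has trace $1-\zeta^2=2+\zeta$, its other two eigenvalues are both $1$. As $\Phi$ fixes $u^-$, we obtain
\[
\xi(W)=(u^-)^\perp=\C\tau\oplus\C\chi,
\]
where $\tau$ is orthogonal to $\chi$ and $u^-$, and $\Phi\tau=\tau$. Thus $R$ has eigenvalues $1$ and $\zeta$ on $W$. Take $\zeta=\omega$ if $R=\rho$, and $\zeta=\bar\omega$ if $R=\rho^{-1}$. Because $\rho(t^*)=(\rho^{-1}t)^*$, each eigenline is closed under $*$. So we may choose self-adjoint $T$ and $Q$ with $\xi(T)\in\C\tau$ and $\xi(Q)\in\C\chi$.

The spaces $TL_3$, $\C T$ and $\C Q$ are mutually orthogonal, so it remains to show that $p_dT\ne0$ and $p_dQ\neq0$. On paths starting at $z_0$, the element $p_d$ is the projection onto $[z_0b_0cd]$. Hence $p_dt$ is nonzero if the coefficient of $[cdc]$ in $\xi(t)$ is nonzero, that is, if $\xi(t)$ is not orthogonal to $(1,1,1)$. For $\chi$ this holds because $1+2\zeta\neq0$. For $\tau$ it holds because $\chi$, $u^-$ and $(1,1,1)$ span $\C^3$: the vectors $\chi$ and $(1,1,1)$ are independent and have equal last two entries, whereas $u(1)\neq u(2)$.
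\end{proof}

With the shading reversed the eigenvectors are $\check T$ and $\check Q$, and the last assertion of Proposition \ref{gens} holds for them too.

\chapter{Quadratic Relations on $T$ and $Q$}

For $A\in\{T,Q\}$ and $r\in\Z/8$, let $\cup_r(A)\in\cP_{4,+}$ be $A$ together with one extra arc joining the boundary points $r$ and $r+1$. Let $\cA$ be the span of $TL_4$ and these sixteen elements. Since $T$ and $Q$ are uncappable rotational eigenvectors, $\cA$ contains every $4$-box of this shading obtained from an element of $\cP_{3,+}$ by an annular tangle. The next lemma is a special case of the theory of \cite{J3}.

\begin{lem}\label{codim}
$\cA$ has codimension one in $\cP_{4,+}$.
\end{lem}

\begin{proof}
Each $\cup_r(A)$ is orthogonal to $TL_4$. The inner product $\ip{\cup_r(A),\cup_{r'}(B)}$ is $\delta\ip{A,B}$ if $r'=r$, and a root of unity times $\ip{A,B}$ if $r'=r\pm1$. Otherwise it is zero, because a generator is capped. As $\delta>2$, the Gram matrix is strictly diagonally dominant. Hence $\dim\cA=14+16=30$, while $\dim\cP_{4,+}=31$.
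\end{proof}

\begin{prop}\label{four}
Neither $Te_3Q$ nor $Qe_3T$ lies in $\cA$. The same holds with the shading reversed.
\end{prop}

\begin{proof}
Let $\varphi(A,B)$ be the class of $Ae_3B$ in the line $L=\cP_{4,+}/\cA$. This class vanishes if $A$ or $B$ lies in $TL_3$, so $\varphi$ is a bilinear form on $\cP_{3,+}/TL_3$. Since $\cP_{3,+}\otimes1\subset\cA$, Lemma \ref{proj}(d) shows that $\varphi\ne0$. Lemma \ref{proj}(b) gives
\begin{equation}\label{pd}
\varphi(p_d,p_d)=0,\qquad m_j+\cA=-\kappa\,\varphi(p_j,p_j).
\end{equation}

The half-turn $\rho^2$ preserves $\cA$, so it acts on $L$ by a scalar $\varepsilon$. It exchanges the two boxes in $Ae_3B$. The region that becomes the starred one lies two strands away from the star of each box, in opposite directions. Therefore $\rho^2(Ae_3B)=\rho^{n}(B)\,e_3\,\rho^{-n}(A)$ for a fixed $n\in\{1,-1\}$, and so
\[
\varepsilon\varphi(T,T)=\varphi(T,T),\qquad
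\varepsilon\varphi(Q,Q)=\varphi(Q,Q),\qquad
\varepsilon\varphi(T,Q)=\omega^n\varphi(Q,T).
\]

Suppose that one of $\varphi(T,Q)$ and $\varphi(Q,T)$ is zero. Then both are, so $\varphi$ is diagonal in the basis $T,Q$. In particular $\varphi$ is symmetric, and $\varphi\ne0$ forces $\varepsilon=1$. Now Lemma \ref{proj}(c) and \eqref{pd} give $\varphi(p_1,p_1)=\varphi(p_2,p_2)$. As $p_d\equiv-p_1-p_2$, this means that $\varphi(p_d,p_1-p_2)=0$. By \eqref{pd} and Lemma \ref{proj}(a), we conclude that $\varphi(p_d,\cdot)=0$. Writing $p_d\equiv aT+bQ$, we get $a\varphi(T,T)=b\varphi(Q,Q)=0$. Since $a$ and $b$ are nonzero by Proposition \ref{gens}, this gives $\varphi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\cP$ as a planar subalgebra of $PABG(H)$ by Proposition \ref{flat}, and take $T,Q$ from Proposition \ref{gens}. They satisfy (1)--(3), and $\cP_{3,+}=\spn\{TL_3,T,Q\}$, which gives (4). By Lemma \ref{proj}(d) they generate $\cP$. This is a subfactor planar algebra, and its principal graph is $H$ by Theorem \ref{graph}.

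By Lemma \ref{codim} and Proposition \ref{four}, $\cP_{4,+}=\cA\oplus\C\,Te_3Q$. Bend all ends downward and attach $f^{(8)}$. This kills $TL_4$, and it kills $\cup_r(A)$ for $1\le r\le7$. It sends $\cup_8(A)$ to a multiple of $(A)$. So the image of $\cP_{4,+}$ is $\spn\{(T),(Q),(T,Q)\}$, which proves (5). The same argument in $\cP_{4,-}$ proves (6).
\end{proof}

\chapter{Conclusion}

We have obtained the ``2221'' planar algebra, its embedding in the graph planar algebra, its two generators and their quadratic relations from the single matrix $U$. Evaluability came with the connection, the principal graph came from $\alpha Y\cong Y$, and the rotational eigenvalues came from the matrix $\Phi$. The argument also shows that the dual principal graph is $H$. Uniqueness up to conjugation is a separate theorem of \cite{Han}, which we have neither used nor reproved.

\begin{thebibliography}{99}

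\bibitem{AH} M. Asaeda and U. Haagerup, \emph{Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}, Comm. Math. Phys. 202 (1999), 1--63.

\bibitem{CMS} F. Calegari, S. Morrison and N. Snyder, \emph{Cyclotomic integers, fusion categories, and subfactors}, with an appendix by V. Ostrik, Comm. Math. Phys. 303 (2011), 845--896.

\bibitem{GHJ} F. Goodman, P. de la Harpe and V. F. R. Jones, \emph{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer, 1989.

\bibitem{Han} R. Han, \emph{A construction of the ``2221'' planar algebra}, Ph.D. thesis, University of California, Riverside, 2010; arXiv:1102.2052.

\bibitem{HLLPR} H. He, Z. Liu, F. Lu, S. Palcoux and Y. Ren, \emph{Triangular prism equations for near-group categories: algebraic solutions and a unitary conjecture}, arXiv:2610.11652.

\bibitem{Hill} C. K. Hill, \emph{Type $G_2$ quantum subgroups from graph planar algebra embeddings}, arXiv:2601.05381.

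\bibitem{Iz} M. Izumi, \emph{The structure of sectors associated with Longo--Rehren inclusions II. Examples}, Rev. Math. Phys. 13 (2001), 603--674.

\bibitem{IJMS} M. Izumi, V. F. R. Jones, S. Morrison and N. Snyder, \emph{Subfactors of index less than 5, part 3: quadruple points}, arXiv:1109.3190.

\bibitem{J1} V. F. R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem{J2} V. F. R. Jones, \emph{The planar algebra of a bipartite graph}, in Knots in Hellas '98, World Scientific, 2000, 94--117.

\bibitem{J3} V. F. R. Jones, \emph{The annular structure of subfactors}, in Essays on geometry and related topics, Monogr. Enseign. Math. 38 (2001), 401--463.

\bibitem{JP} V. F. R. Jones and D. Penneys, \emph{The embedding theorem for finite depth subfactor planar algebras}, Quantum Topol. 2 (2011), 301--337.

\bibitem{MPen} Morrison and Penneys, \emph{Constructing spoke subfactors using the jellyfish algorithm}, arXiv:1208.3637.

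\bibitem{MPet} S. Morrison and E. Peters, \emph{The little desert? Some subfactors with index in the interval $(5,3+\sqrt5)$}, arXiv:1205.2742.

\bibitem{Oc} A. Ocneanu, \emph{Quantized groups, string algebras and Galois theory for algebras}, in Operator algebras and applications, Vol. 2, London Math. Soc. Lecture Note Ser. 136 (1988), 119--172.

\bibitem{RW} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\end{thebibliography}

\end{document}
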